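\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{prop}{Proposition}
\numberwithin{prop}{section}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\title[Rational lines on cubics containing a plane]{Density of rational lines on cubic hypersurfaces containing a plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a smooth cubic hypersurface of dimension at least four over an infinite field $k$ of characteristic different from $2$, $3$, and $5$. We show that if $X$ contains a plane over $k$, and this plane is not an eigenspace of an involution of $X$, then the $k$-rational lines are Zariski dense in the Fano variety of $X$. This gives a $19$-dimensional family of hyperk\"ahler fourfolds whose rational points are dense without any extension of the ground field.
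\end{abstract}

\section{Introduction}

On a smooth cubic hypersurface $X\subset\bP^{n+1}$ of dimension $n\ge2$ over an infinite field $k$, one rational point forces a Zariski dense set of them, by work of Segre and Koll\'ar \cite{kollar}. Much less is known about rational lines, that is, about $k$-points of the Fano variety $F$ of $X$. Over a number field, Browning, Chan, and Rome have recently shown that a rational line exists once $n\ge21$ \cite{bcr}. For $n=4$, the variety $F$ is a hyperk\"ahler fourfold \cite{beauville}, and the question resembles the corresponding one for K3 surfaces. Amerik and Voisin showed that for many cubic fourfolds over number fields, the rational points of $F$ become dense after a finite extension \cite{amerikvoisin}; see also \cite{abr}.

This paper proves density over $k$ itself when $X$ contains a plane $P$. Call $P$ \emph{symmetric} if it is an eigenspace of a linear involution preserving $X$.

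\begin{theo}\label{theo:main}
Let $X$ be a smooth cubic hypersurface of dimension $n\ge4$ over an infinite field $k$ of characteristic not $2$, $3$, or $5$. If $X$ contains a plane over $k$ which is not symmetric, then $F(k)$ is Zariski dense in $F$.
\end{theo}

Cubic fourfolds containing a plane have $19$ moduli, and those with a symmetric plane have $10$. The hypothesis is easy to test (Lemma~\ref{lemm:symmetric}). For example, it holds whenever the discriminant sextic of the projection from $P$ is geometrically irreducible.

Our starting point is Brooke's description of the lines on a cubic fourfold containing a plane \cite{brooke}. For general such $X$, he shows that sending a line $L$ to the hyperplane spanned by $L$ and $P$ defines a rational Lagrangian fibration $F\dashrightarrow\bP^2$. Its fibers are birational to torsors under Jacobians of genus $2$ curves, and a node of the hyperplane section along $P$ trivializes the torsor. These nodes sweep out $P$, so the torsor becomes a Jacobian $J$ over the function field $k(P)$. We write down a point $\xi\in J(k(P))$ and determine the subgroup it generates:

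\begin{theo}\label{theo:section}
Let $X$ be a smooth cubic fourfold containing a plane $P$ over a field $k$ of characteristic not $2$, $3$, or $5$. Then $J$ is geometrically simple, and the following are equivalent:
\begin{enumerate}
\item $P$ is not symmetric;
\item $\xi\neq0$;
\item the multiples of $\xi$ are Zariski dense in $J$.
\end{enumerate}
When these hold, the $k$-unirational surfaces in $F$ have Zariski dense union.
\end{theo}

Multiplying a rational multisection of an abelian fibration is a known way to produce rational points. It was used by Harris and Tschinkel for quartic surfaces containing a line \cite{harristschinkel}, by Bogomolov and Tschinkel for elliptic K3 surfaces \cite{bogomolovtschinkel}, and by Hassett and Tschinkel for symmetric products of K3 surfaces \cite{hassetttschinkel}. The contribution here is to show that $P$ is such a multisection over the ground field, and to find exactly when it has infinite order, with no generality assumption on $X$.

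The result falls short of a full analogue of Segre's theorem. We do not decide density when every $k$-rational plane is symmetric, nor when $X$ contains only a rational line. We also make no progress on the rationality or stable rationality of $X$.

Section~\ref{sect:discriminants} studies two discriminants attached to $P$ and characterizes symmetric planes. Section~\ref{sect:jacobian} analyzes $J$ and $\xi$, and Section~\ref{sect:density} completes the proofs of both theorems.

\section{The discriminants of a plane}\label{sect:discriminants}

Throughout, the characteristic of $k$ is not $2$, $3$, or $5$, and $X\subset\bP^{n+1}$ is a smooth cubic of dimension $n\ge4$ containing a plane $P$. Its Fano variety $F$ is smooth and geometrically irreducible of dimension $2n-4$ \cite{altmankleiman}.

\subsection{Quadrics and conics}

Choose coordinates $x=(x_0,x_1,x_2)^t$ and $y=(y_0,\dots,y_{n-2})$ with $P=\{y=0\}$, and let $P^\perp$ be the projective space with coordinates $y$. The equation of $X$ is
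\begin{equation}\label{eq:cubic}
x^tM(y)x+2x^tN(y)+G(y)=0.
\end{equation}
Here $M$ is a symmetric $3\times3$ matrix of linear forms, $N$ is a column of three quadratic forms, and $G$ is a cubic form. The fiber of the projection $\Bl_PX\to P^\perp$ over $y$ is the quadric surface
\[
Q_y=\{x^tM(y)x+2s\,x^tN(y)+s^2G(y)=0\},
\]
whose point $(x:s)$ maps to $(x:sy)\in X$. It meets $P$ in the conic $x^tM(y)x=0$. These conics have no common zero, because $X$ is smooth along $P$.

The singular conics and the singular quadrics lie over
\[
\Gamma=\{\det M=0\}\quad\text{and}\quad\Delta=\{G\det M-N^t\adj(M)N=0\},
\]
respectively. The first lemma is standard.

\begin{lemm}\label{lemm:nodal}
Suppose $n=4$. Then the cubic $\Gamma$ and the sextic $\Delta$ are reduced plane curves with at worst nodes. Over their smooth points, the corresponding quadratic forms have corank one.
\end{lemm}
\begin{proof}
Work over $\bar k$. Both families have smooth total space: for the quadrics it is $\Bl_PX$, and for the conics it is a $\bP^1$-bundle over $P$. Consider a point of $P^\perp$ where the form has corank $c>0$, with local parameters $t_1,t_2$. After splitting off a nondegenerate summand, we are left with a form in $c$ variables
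\[
t_1A_1+t_2A_2+(\text{terms of higher order in }t_1,t_2).
\]
Smoothness of the total space says that $A_1$ and $A_2$ have no common zero in $\bP^{c-1}$, so $c\le2$. If $c=1$, the determinant has a nonzero linear term. If $c=2$, its leading term is $\det(t_1A_1+t_2A_2)$. The discriminant of this binary form is a nonzero multiple of the resultant of $A_1$ and $A_2$, so the curve has a node.
\end{proof}

For a plane $\Lambda\subset P^\perp$, let $X_\Lambda$ be the intersection of $X$ with the $\bP^5$ spanned by $P$ and $\Lambda$. Its discriminants are $\Gamma\cap\Lambda$ and $\Delta\cap\Lambda$.

\begin{lemm}\label{lemm:bertini}
For general $\Lambda$, the cubic fourfold $X_\Lambda$ is smooth.
\end{lemm}
\begin{proof}
Work over $\bar k$, and assume $n\ge5$. Three general members of a base point free system of conics have no common zero, so $X_\Lambda$ is smooth along $P$.

Let $\Sigma\subset\Bl_PX$ be the set of singular points of the quadrics $Q_y$. Stratify $P^\perp$ by smooth locally closed subsets on which the corank is constant. Along a stratum of codimension $e$ and corank $c>0$, the degenerate summand of the form vanishes identically. As in Lemma~\ref{lemm:nodal}, its $e$ normal derivatives have no common zero in $\bP^{c-1}$, so $e\ge c$. The part of $\Sigma$ over this stratum has dimension $(n-2-e)+(c-1)\le n-3$.

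Suppose $X_\Lambda$ is singular at $u\notin P$. Then $T_uX$ contains $P$, so $u\in\Sigma$. Moreover, $\Lambda$ contains the image of $u$ in $P^\perp$ and lies in the image of $T_uX$. For fixed $u$, this imposes $(n-4)+2=n-2$ conditions on $\Lambda$. Since $\dim\Sigma\le n-3$, a general $\Lambda$ admits no such $u$.
\end{proof}

\subsection{Symmetric planes}

\begin{lemm}\label{lemm:symmetric}
The following are equivalent:
\begin{enumerate}
\item[(i)] $P$ is symmetric;
\item[(ii)] $N=Mb$ for a column $b$ of linear forms in $y$;
\item[(iii)] $\Gamma\subset\Delta$.
\end{enumerate}
In particular, symmetry of $P$ is unaffected by extending $k$.
\end{lemm}
\begin{proof}
The substitution $x\mapsto x-b(y)$ replaces $N$ by $N-Mb$. So (ii) says that $N=0$ for a suitable choice of complement to $P$. In that case $(x,y)\mapsto(-x,y)$ preserves $X$, and $\Delta$ has equation $G\det M=0$. Thus (ii) implies (i) and (iii).

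Given (i), choose coordinates in which the involution is $(x,y)\mapsto(-x,y)$. It multiplies \eqref{eq:cubic} by a scalar and fixes the nonzero term $x^tMx$, so $N=0$.

Finally, assume (iii). By Lemmas~\ref{lemm:nodal} and~\ref{lemm:bertini}, $\det M$ is squarefree over $\bar k$, and $M$ has rank two at a general point of each component of $\Gamma$. At such a point, $\adj(M)=\lambda\kappa\kappa^t$, where $\lambda\ne0$ and $\kappa$ spans the kernel of $M$. The equation of $\Delta$ gives $\lambda(\kappa^tN)^2=0$, so $\adj(M)N$ vanishes there. Hence $\det M$ divides each entry of $\adj(M)N$. The quotient $b$ is a column of linear forms with $Mb=N$.
\end{proof}

\section{A point on the generic Jacobian}\label{sect:jacobian}

In this section, $n=4$. Let $S\to P^\perp$ be the double cover branched along $\Delta$ that parametrizes the rulings of the quadrics $Q_y$, and write $c\mapsto\bar c$ for its involution. For a line $\ell\subset P^\perp$ transverse to $\Delta$, the preimage $C_\ell\subset S$ is a smooth curve of genus $2$.

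\subsection{Simplicity}

\begin{lemm}\label{lemm:collisions}
Over $\bar k$, all but finitely many lines in $P^\perp$ meet $\Delta$ in five or six distinct points.
\end{lemm}
\begin{proof}
A line that is not transverse to $\Delta$ passes through a node or is tangent to a component. Projection from a node is separable on each component that it does not contract, since its degree is at most $5$. So a general line through a node has intersection multiplicity $2$ there and is transverse elsewhere.

The order of contact of a nonlinear plane curve with its general tangent line is $2$ or a power of the characteristic, and in characteristic not $2$ the curve is reflexive in the first case \cite{hefezkleiman}. Our assumption on $k$ puts each nonlinear component of $\Delta$ in this case. By biduality, its general tangent line touches it only once, is tangent to no other component, and contains no node.
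\end{proof}

\begin{prop}\label{prop:simple}
For the generic line $\ell$, the Jacobian of $C_\ell$ is geometrically simple.
\end{prop}
\begin{proof}
Assume $k=\bar k$, and let $K$ be the function field of the dual plane $(P^\perp)^*$. Let $A$ be the Jacobian of $C_\ell$ over $K$, and let $p_1,\dots,p_6$ be the Weierstrass points over $K^s$.

Consider a valuation $v$ of $K^s$ lying over a divisor of nontransverse lines. By Lemma~\ref{lemm:collisions}, exactly two Weierstrass points $p_i,p_j$ come together at $v$, and $C_\ell$ acquires one node. By the Picard--Lefschetz formula \cite[Exp.~XV]{sga7}, the inertia group acts on the Tate module $T_2A$ by transvections
\[
u\mapsto u+a\langle u,\delta_v\rangle\delta_v,
\]
where $a$ ranges over an open subgroup of $\bZ_2$. The vanishing cycle $\delta_v$ reduces modulo $2$ to $[p_i-p_j]\in A[2]$.

Form a graph on $\{1,\dots,6\}$ whose edges are the pairs $\{i,j\}$ arising this way. We claim it is connected. The dual plane is simply connected, so by purity the Galois group of the six points is generated by inertia groups. The inertia group at $v$ acts through the subgroup generated by $(i\,j)$, so it preserves each connected component of the graph. Hence each connected component is a union of Galois orbits. These orbits correspond to the irreducible components of $\Delta$. Any two components of $\Delta$ meet in a node, and the pencil of lines through that node gives an edge joining the two orbits. This proves the claim.

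Choose a spanning tree and vanishing cycles $\delta_1,\dots,\delta_5$ for its edges. They span $A[2]$, and hence span $T_2A\otimes\bQ_2$. If two of the edges share a vertex, the pairing of their vanishing cycles is odd.

Now let $V\subset T_2A\otimes\bQ_2$ be the subspace given by an abelian subvariety of $A_{\bar K}$. It is stable under an open subgroup of the Galois group, hence under each map $u\mapsto\langle u,\delta_i\rangle\delta_i$. Thus each $\delta_i$ either lies in $V$ or is orthogonal to $V$. If one lies in $V$, then so do its neighbors in the tree, and therefore all five do. Otherwise all five are orthogonal to $V$. So $V$ is either everything or zero.
\end{proof}

\subsection{Construction of the point}

For $z\in P$, let $\ell_z=\{y\mid z^tM(y)z=0\}\subset P^\perp$. The hyperplane spanned by $P$ and $\ell_z$ is $T_zX$. The map
\[
g\colon P\to(P^\perp)^*,\qquad z\mapsto[\ell_z]
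\]
is given by three conics without a common zero, so it is finite and separable of degree $4$.

From now on, $z$ is the generic point of $P$. We put $\ell=\ell_z$, $C=C_\ell$, and $J=\Pic^0_C$, all defined over $k(P)$. The conics parametrized by $\ell$ form a pencil with four distinct base points $z,w_1,w_2,w_3$, which make up the geometric generic fiber of $g$. Its three singular members lie over the points $a_1,a_2,a_3$ of $\ell\cap\Gamma$. We number them so that the conic over $a_i$ is
\[
\overline{zw_i}\cup\overline{w_jw_h},\qquad\{i,j,h\}=\{1,2,3\}.
\]
Let $c_i\in C$ be the ruling of $Q_{a_i}$ containing $\overline{zw_i}$. The line $\overline{w_jw_h}$ then belongs to $\bar c_i$; this remains true if $Q_{a_i}$ is a cone, in which case $c_i=\bar c_i$. The divisor $c_1+c_2+c_3$ is Galois invariant over $k(P)$, so we may define
\[
\xi=\sum_{i=1}^3[c_i-\bar c_i]\in J(k(P)).
\]

\begin{lemm}\label{lemm:conjugates}
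If $\xi$ is torsion, then so is each class $[c_i-\bar c_i]$.
\end{lemm}
\begin{proof}
Repeat the construction with $w_1$ in place of $z$. Over $a_1$, the line through $w_1$ is again $\overline{zw_1}$. Over $a_2$ and $a_3$, it is the component not containing $z$. So the resulting class is
\[
\xi_1=[c_1-\bar c_1]-[c_2-\bar c_2]-[c_3-\bar c_3].
\]
The curve $C$ is defined over the function field of $(P^\perp)^*$, and $z$ and $w_1$ are conjugate over this field because $P$ is irreducible. Hence $\xi_1$ is a Galois conjugate of $\xi$. If $\xi$ is torsion, then so is $\xi+\xi_1=2[c_1-\bar c_1]$. The same argument applies for $i=2,3$.
\end{proof}

\subsection{Infinite order}

\begin{lemm}\label{lemm:nontorsion}
Let $k=\bar k$, and let $B\subset P^\perp$ be an irreducible curve not contained in $\Delta$. Let $a$ be a geometric generic point of $B$, with preimages $c,\bar c\in S$. Then $[c-\bar c]$ has infinite order on $C_{\ell'}$, where $\ell'$ is the generic line through $a$.
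\end{lemm}
\begin{proof}
Work over an algebraic closure of $k(B)$. By Lemma~\ref{lemm:nodal}, the minimal resolution $S'$ of $S$ is a K3 surface. Let $W$ be its blowup at $c$ and $\bar c$, with exceptional curves $E$ and $\bar E$. The pencil of lines through $a$ gives a genus $2$ fibration $W\to\bP^1$, and $E$ and $\bar E$ are sections.

Suppose $[c-\bar c]$ is torsion on the generic fiber. Then $E-\bar E$ is numerically equivalent to a $\bQ$-linear combination of components of fibers. Since $E-\bar E$ is anti-invariant under the involution, it is equivalent to a combination of classes $R-\bar R$, where $R$ is a fiber component and $R\ne\bar R$.

The exceptional curves of $S'\to S$ are invariant, so each such $R$ lies over a line through $a$ whose preimage in $S$ splits. The equation of $\Delta$ restricts to a square on such a line. By Lemma~\ref{lemm:collisions}, there are only finitely many lines with this property, and they are defined over $k$. The point $a$ lies on a line defined over $k$ only if that line is $B$. So there is at most one pair $\{R,\bar R\}$.

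Since $(E-\bar E)^2=-2$, there must be exactly one, and $E-\bar E\equiv r(R-\bar R)$ for some $r\ne0$. Pushing forward to $S'$ shows that the images of $R$ and $\bar R$ are numerically equivalent. But they are distinct smooth rational curves on a K3 surface, so each has square $-2$ while their intersection number is nonnegative. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:order}
If $P$ is symmetric, then $\xi=0$. Otherwise, the multiples of $\xi$ are Zariski dense in $J$.
\end{prop}
\begin{proof}
We may assume $k=\bar k$. If $P$ is symmetric, then $\Gamma\subset\Delta$ by Lemma~\ref{lemm:symmetric}, so $c_i=\bar c_i$ for each $i$.

Otherwise, $\Gamma$ has a component $B$ not contained in $\Delta$. Choose $i$ with $a_i\in B$. The pair $(a_i,\ell)$ is a geometric generic point of the irreducible surface
\[
\{(a,\ell')\mid a\in B\cap\ell'\}\subset B\times(P^\perp)^*.
\]
So $[c_i-\bar c_i]$ has infinite order by Lemma~\ref{lemm:nontorsion}, and $\xi$ has infinite order by Lemma~\ref{lemm:conjugates}. The closure of $\bZ\xi$ is then a subgroup of positive dimension, which is all of $J$ by Proposition~\ref{prop:simple}.
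\end{proof}

\section{Density of rational lines}\label{sect:density}

\subsection{Cubic fourfolds}

Keep the notation of Section~\ref{sect:jacobian}, and let $Y=X\cap T_zX$. Each quadric $Q_y$ with $y\in\ell$ contains $z$. Thus a general point $c\in C$ determines a line $\tau(c)\subset Y$, namely the line through $z$ in the ruling $c$.

The following map is the one used by Brooke to describe the Fano scheme of $Y$ \cite[Prop.~2.2]{brooke}. We check the properties we need, since $X$ is not assumed to be general.

\begin{lemm}\label{lemm:residual}
For general $c,d\in C$, the plane spanned by $\tau(c)$ and $\tau(d)$ meets $Y$ in a third line $\psi(c+d)$. This line is disjoint from $P$ and projects onto $\ell$. Regarding $\Sym^2C$ as the generic fiber of a fourfold over $P$, the rational map $\psi\colon\Sym^2C\dashrightarrow F$ is dominant and defined over $k$.
\end{lemm}
\begin{proof}
Expand \eqref{eq:cubic} at $z$, with $x$ in a complement to $z$ and $y$ in the two-dimensional vector space underlying $\ell$. The linear term vanishes, and the quadratic term is
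\[
2z^tM(y)x+2z^tN(y).
\]
The pairing $z^tM(y)x$ is perfect, because the conics of the pencil meet transversely at $z$. So the projectivized tangent cone of $Y$ at $z$ is a smooth quadric surface.

The directions of the lines $\tau(c)$ trace out a curve on this quadric. The curve is birational to $C$, so it is not a line. A smooth quadric surface contains no plane, so the general chord of the curve does not lie on the quadric. Hence for general $c,d$, the plane $\Pi$ spanned by $\tau(c)$ and $\tau(d)$ meets $Y$ in a cubic curve of multiplicity exactly two at $z$. This cubic is $\tau(c)+\tau(d)+L$, where $L$ is a line not containing $z$.

Since $c$ and $d$ lie over distinct points of $\ell$, we have $\Pi\cap P=\{z\}$, and $\Pi$ projects onto $\ell$. Therefore $L$ is disjoint from $P$ and projects onto $\ell$.

The construction is defined over $k$. The line $L$ determines $\ell$, hence leaves four choices for $z$, and $L$ and $z$ together determine $\Pi$ and $c+d$. So $\psi$ is generically finite. As $F$ is irreducible of dimension four, $\psi$ is dominant.
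\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:section}]
Propositions~\ref{prop:simple} and~\ref{prop:order} give all but the last statement. So assume $P$ is not symmetric.

The map $c+d\mapsto[c+d-K_C]$ is a birational equivalence between $\Sym^2C$ and $J$ over $k(P)$, so we may regard $\psi$ as a dominant rational map $J\dashrightarrow F$. Let $U\subset F$ be a nonempty open set. The points of $J$ at which $\psi$ is defined, and which it sends to a line in $U$ that is disjoint from $P$ and projects onto $\ell$, contain a nonempty open set. By Proposition~\ref{prop:order}, this open set contains $m\xi$ for some integer $m$.

The $k(P)$-point $\psi(m\xi)$ of $F$ is a rational map $f_m\colon P\dashrightarrow F$ over $k$ whose image meets $U$. Its composition with the projection $F\dashrightarrow(P^\perp)^*$ is the finite map $g$. So the closure of its image is a $k$-unirational surface meeting $U$, as needed.
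\end{proof}

\subsection{Higher dimensions}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
A unirational surface over an infinite field has a dense set of rational points. So Theorem~\ref{theo:section} proves the case $n=4$.

Let $n\ge5$, and let $U\subset F$ be a nonempty open set. After shrinking $U$, we may assume its lines are disjoint from $P$. Indeed, such lines exist by Lemmas~\ref{lemm:bertini} and~\ref{lemm:residual}, and $F$ is irreducible. Consider the variety $I$ of pairs $(L,\Lambda)$, where $L\subset X$ is a line disjoint from $P$ and $\Lambda\subset P^\perp$ is a plane containing the image of $L$. It is a projective bundle over an open subset of $F$, so it is irreducible. By the same two lemmas, it dominates the Grassmannian of planes in $P^\perp$.

It follows that a general $\Lambda$ has the following properties:
\begin{enumerate}
\item[(i)] the Fano variety of $X_\Lambda$ meets $U$;
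\item[(ii)] $X_\Lambda$ is smooth;
\item[(iii)] $\Lambda$ meets $\Gamma\setminus\Delta$.
\end{enumerate}
Here (i) holds because the preimage of $U$ is dense in $I$, and (ii) is Lemma~\ref{lemm:bertini}. For (iii), note that $\Gamma\setminus\Delta$ is a nonempty open subset of a hypersurface, by Lemma~\ref{lemm:symmetric}.

Since $k$ is infinite, we can choose such a $\Lambda$ over $k$. By (iii), $P$ is not symmetric in $X_\Lambda$. The case $n=4$ now provides a $k$-rational line on $X_\Lambda$ belonging to $U$.
\end{proof}

\begin{rema}
Some global hypothesis is needed in Theorem~\ref{theo:main}, even for the existence of one line. The surface
\[
5x_0^3+9x_1^3+10x_2^3+12x_3^3=0
\]
has points over every completion of $\bQ$ but none over $\bQ$ \cite{casselsguy}. Consider the smooth cubic fourfold
\[
5x_0^3+9x_1^3+10x_2^3+12x_3^3+x_4^3+x_4x_5^2=0.
\]
Its tangent hyperplane at $e=(0:\dots:0:1)$ is $x_4=0$, which cuts out the cone over this surface with vertex $e$. So the fourfold contains lines over every completion of $\bQ$. A rational line would meet the cone in a rational point, necessarily $e$. It would then lie in the cone and give a rational point of the surface.
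\end{rema}

\end{document}
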